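\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\title{Cuspidal character sheaves and balanced Levi subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu, Vilonen and Xue classified the cyclic gradings of simple Lie algebras that afford cuspidal character sheaves. From their lists they deduced that cuspidal Cartan subspaces are conjugate and satisfy a Chevalley restriction theorem. We prove this directly from a dimension condition. We then recover the classification and the supports, together with one further family in type $E_8$.
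\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected almost simple group over $\C$ and $\theta$ an automorphism of order $m$. Write $\fg=\bigoplus_{i\in\Z/m}\fg_i$ for the resulting grading, and put
\[
G_0=G^\theta,\qquad r=\dim\fg_1-\dim\fg_0 .
\]
A character sheaf on $\fg_1$ is the Fourier transform of a simple $G_0$-equivariant perverse sheaf on the nilpotent cone of $\fg_{-1}$. It is \emph{cuspidal} if it is not a summand of a proper parabolic induction, and \emph{bi-orbital} if its support is nilpotent. Liu, Tsai, Vilonen and Xue \cite{LTVX} construct all cuspidal character sheaves from the $\theta$-stable Levi subgroups $L$ such that
\begin{equation}\label{levi}
\begin{gathered}
\fl=Z_\fg(Z(\fl)_1),\qquad Z(\fl)_0=0,\\
\text{$\theta|_{L_{\rm der}}$ affords a bi-orbital cuspidal character sheaf.}
\end{gathered}
\end{equation}
The space $\fd=Z(\fl)_1$ is then called a \emph{cuspidal Cartan subspace}. Put $W_\fd=N_{G_0}(\fd)/Z_{G_0}(\fd)$. The following is \cite[Theorem 1.1]{LVX}.

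\begin{theo}\label{main}\leavevmode
\begin{enumerate}
\item The Levi subgroups satisfying \eqref{levi} form at most one $G_0$-conjugacy class.
\item Cuspidal Cartan subspaces are $G_0$-conjugate and have dimension $r$.
\item For such a subspace $\fd$, the group $W_\fd$ is a complex reflection group, and $\fd/\!/W_\fd\to\fg_1/\!/G_0$ is a closed immersion.
\item Every cuspidal character sheaf $\mathcal F$ satisfies $\operatorname{supp}\mathcal F/\!/G_0\cong\fd/\!/W_\fd$.
\end{enumerate}
\end{theo}

In \cite{LVX} this comes last, as a consequence of the classification of the gradings that afford cuspidal character sheaves. That classification goes through the distinguished elements of the classical types, the tables of positive rank gradings in \cite{RLYG}, and computations with Chevalley bases.

We reverse the order. Call a $\theta$-stable Levi subgroup $L$ \emph{balanced} if it satisfies the first line of \eqref{levi} and
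\[
\dim\fa_1=\dim\fa_0\quad\text{for every $\theta$-stable ideal $\fa$ of $[\fl,\fl]$.}
\]
In that case we also call $\fd=Z(\fl)_1$ balanced. Condition \eqref{levi} implies that $L$ is balanced, and nothing more is needed.

\begin{theo}\label{bal}
The balanced Levi subgroups form at most one $G_0$-conjugacy class. If $\fd$ is balanced, then $\dim\fd=r$, the ring $\C[\fd]^{W_\fd}$ is polynomial, and the restriction map $\C[\fg_1]^{G_0}\to\C[\fd]^{W_\fd}$ is surjective.
\end{theo}

The proof exhibits $r$ invariants that separate orbits on all balanced subspaces at once. It still treats classical and exceptional types separately, but it uses no classification of nilpotent orbits or of cuspidal local systems.

With $L$ known, we recover the classification \cite[Theorems 4.1 and 4.3]{LVX} as Theorems \ref{class} and \ref{exc}. The exceptional gradings with $r=0$ remain a finite calculation, which we reduce to one formula and one table. We do not repeat the count of local systems given in \cite{LVX}. For the sheaves themselves in the stable exceptional cases, see \cite{X}.

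Several ingredients have earlier sources. The dimension formulas of \S\ref{models}, the method of \S\ref{method} and the inequality in Lemma \ref{paths} are taken from \cite{LVX}. Springer's theory \cite{Sp} was applied to gradings in \cite{Pa,RLYG}, and the Levi subgroups of Table 1 correspond to $d$-split Levi subgroups in \cite{BMM}. The use of gradients of invariants to detect the centre of a centraliser is classical; see \cite{Ri}.

Section \ref{over} gives the reductions and \S\ref{rec} the dimension estimates. The classification is stated in \S\ref{results}. The proof of Theorems \ref{main} and \ref{bal} is completed in \S\ref{proofmain}. Sections \ref{bi}--\ref{proofexc} prove the classification.

\section{Overview}\label{over}

\subsection{Graded Lie algebras}
Put $\zeta_k=e^{2\pi\mathbf i/k}$ and $\zeta=\zeta_m$, so that $\theta$ acts on $\fg_i$ by $\zeta^i$. A $\theta$-stable subalgebra $\fa$ keeps its $\Z/m$-grading even if $\theta$ has smaller order on it. We write $r(\fa)=\dim\fa_1-\dim\fa_0$.

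Fix a Cartan subspace $\fc\subset\fg_1$, with little Weyl group $W$. Its dimension $n$ is the \emph{rank} of the grading. By \cite{Vi}, Cartan subspaces are $G_0$-conjugate and $\C[\fg_1]^{G_0}\cong\C[\fc]^W$ is a polynomial ring. A grading of rank zero has finitely many orbits in degree one, so it has $r\le0$.

If $s\in\fg_1$ is semisimple, then $\operatorname{ad}s$ is invertible on $\fg/Z_\fg(s)$ and raises degrees by one. Hence
\begin{equation}\label{r}
r=r(Z_\fg(s)).
\end{equation}

A \emph{$\theta$-simple} algebra is a sum of $j$ simple ideals permuted cyclically by $\theta$. Projection to one of them identifies its graded pieces with those of the $\Z/(m/j)$-grading defined there by $\theta^j$. We use this identification without further comment.

Given $L$, we write $H=L_{\rm der}$, $\fh=[\fl,\fl]$ and $\fd^\circ=\{s\in\fd\mid Z_\fg(s)=\fl\}$. The group $H$ is simply connected.

\subsection{Overall strategy}
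We use two results from \cite[Theorems A and B]{LTVX}.
\begin{enumerate}
\item[(C1)] The supports of the cuspidal character sheaves are exactly the closures of the sets $G_0(\fd^\circ+e)$, where $L$ satisfies \eqref{levi} and $H_0e$ is the supporting orbit of a bi-orbital cuspidal character sheaf on $\fh_1$. For $s\in\fd^\circ$, the local system of the cuspidal sheaf restricts on $s+H_0e$ to a sum of local systems of such bi-orbital sheaves.
\item[(C2)] A graded semisimple Lie algebra that affords a bi-orbital cuspidal character sheaf has $r=0$.
\end{enumerate}
If $H_0e$ is dense in $\fh_1$, the support in (C1) is all of $\fg_1$, because $[\fg_0,s]+\fl_1=\fg_1$.

\begin{proof}[Theorem \ref{bal} implies Theorem \ref{main}]
Let $L$ satisfy \eqref{levi}. The group $H$ is the direct product of its $\theta$-simple factors. A bi-orbital cuspidal sheaf on $\fh_1$ is therefore an external product, and each factor is bi-orbital and cuspidal. By (C2), $L$ is balanced. Parts (1)--(3) now follow from Theorem \ref{bal} and the Shephard--Todd theorem. By (C1), $\operatorname{supp}\mathcal F$ and $\fd$ have the same image in $\fg_1/\!/G_0$, so (4) follows from (3).
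\end{proof}

By \eqref{r}, a balanced subspace has dimension $r(Z(\fl))=r(\fl)=r$. The rest of Theorem \ref{bal} will come from the next lemma.

\begin{lemm}\label{sep}
Let $P_1,\dots,P_r\in\C[\fg_1]^{G_0}$ be homogeneous of positive degree, and put $P=(P_1,\dots,P_r)$. Suppose that any two elements of the union of the balanced subspaces with the same value of $P$ are $G_0$-conjugate. Then all balanced Levi subgroups are $G_0$-conjugate, and for balanced $\fd$ the $P_i|_\fd$ freely generate $\C[\fd]^{W_\fd}$.
\end{lemm}

\begin{proof}
The homogeneous map $P:\fd\to\C^r$ vanishes only at $0$, so it is finite and surjective. Let $\fd'$ be another balanced subspace. A general point of $\C^r$ has all its preimages in $\fd^\circ$ and $\fd'^\circ$. An element of $G_0$ that carries one such preimage to another carries $\fl$ to $\fl'$, and hence $\fd$ to $\fd'$. This proves conjugacy.

Taking $\fd'=\fd$ shows that the finite map $\fd/W_\fd\to\C^r$ is generically injective. It is therefore birational, and it is an isomorphism because $\C^r$ is normal.
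\end{proof}

\subsection{The criterion for bi-orbital cuspidal sheaves}\label{method}
This subsection is needed only for the classification. Let $e\in\fh_1$ be nilpotent. Let $\varphi:\C^\times\to H_0$ be the cocharacter of a graded $\fsl_2$-triple through $e$, and define $\tau$ by
\begin{equation}\label{tau}
\theta=\tau\circ\Ad\varphi(\zeta_{2m}).
\end{equation}
Then $\tau$ fixes the triple. Call $(\tau,e)$ a \emph{cuspidal pair} if $H^\tau$ is semisimple and the $H^\tau$-orbit of $e$ carries a cuspidal local system in the sense of \cite{L84}.
\begin{enumerate}
\item[(C3)] The orbit $H_0e$ supports a bi-orbital cuspidal character sheaf if and only if $(\tau,e)$ is a cuspidal pair and $r(\fh)=0$. The local systems on the two orbits correspond, compatibly with the action of $Z(H)^\theta$.
\end{enumerate}
This combines \cite[Theorems A and C]{Liu} with \cite[Theorem A and \S4]{LTVX}.

\section{Recollections and dimension estimates}\label{rec}

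\subsection{Classical types}\label{models}
We use the models of \cite{Vi}, as set out in \cite[\S\S3.1--3.2]{LVX}. Put $m_0=m/2$ in the outer type ${}^2\mathbf A$, and $m_0=m$ otherwise. The natural representation is $V=\bigoplus V_i$, where $i$ runs over $m_0$ vertices spaced one unit apart on the circle $\mathbb R/m_0\Z$. Elements of $\fg_1$ map $V_i$ to $V_{i+1}$. A nilpotent element splits $V$ into graded Jordan blocks. Each block occupies consecutive vertices, possibly winding round the circle, and its midpoint is its \emph{centre}.

In the inner type $\mathbf A$, with $m\ge2$, we have
\begin{equation}\label{rA}
2r=2-\sum_i(\dim V_i-\dim V_{i+1})^2 .
\end{equation}

In the other types a bilinear form pairs $V_i$ with $V_{-i}$. The two fixed points of $i\mapsto-i$ will be called \emph{mirrors}. Each is a vertex or the midpoint of an edge. A vertex mirror contributes $\mathfrak{so}$ or $\mathfrak{sp}$ to $\fg_0$, and an edge mirror contributes $S^2$ or $\bigwedge^2$ to $\fg_1$. Give the mirror the sign $+1$ for $\mathfrak{so}$ and $S^2$, and $-1$ otherwise.

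Vinberg's types I, II and III have two, zero and one positive mirrors respectively. Type I consists of $\mathbf{BDI}$ (two vertices, $m$ even), $\mathbf{CI}$ (two edges, $m$ even) and ${}^2\mathbf{AI}$ (one of each, $m_0$ odd).

In type ${}^2\mathbf A$ with $m=2$, either $r<0$ or the involution is split. In the split case $r=n$, the subspace $\fc$ is a Cartan subalgebra, and $L=Z_G(\fc)$ satisfies \eqref{levi}. The theorems are immediate there, so we exclude this case from the formulas below.

Fold the circle onto the interval between the mirrors. Let $d_0,\dots,d_\ell$ be the dimensions at its successive vertices, let $\delta_k=d_{k-1}-d_k$, and let $\eta,\eta'$ be the signs of the mirrors. Counting dimensions gives
\begin{equation}\label{rB}
2r=\eta d_0+\eta'd_\ell-\sum_{k=1}^\ell\delta_k^2 .
\end{equation}
So $r<0$ in type II. In type III, putting the positive mirror first, $2r=\sum\delta_k(1-\delta_k)\le0$.

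In types $\mathbf A$ and I we have $n=\min\dim V_i$ and $V=B_1\oplus\dots\oplus B_n\oplus V^\circ$, where each $B_k$ has dimension one at every vertex. The decomposition is orthogonal in type I. An element $t=(t_1,\dots,t_n)$ of $\fc$ kills $V^\circ$ and has the eigenvalues $\omega t_k$, $\omega^{m_0}=1$, on $B_k$. The group $W$ is $G(m_0,1,n)$, or possibly $G(m_0,2,n)$ in type $\mathbf{BDI}$.

\subsection{Eigenspaces in exceptional types}\label{springer}
We count ${}^3D_4$ as exceptional. Put $\fm=Z_\fg(\fc)$ and $\fm'=[\fm,\fm]$. The grading of $\fm'$ has rank zero, so \eqref{r} gives
\begin{equation}\label{rM}
r=n-\dim Z(\fm)_0+r(\fm')\le n .
\end{equation}
Let $\ft$ be a $\theta$-stable Cartan subalgebra of $\fm$, and $W_G$ the Weyl group of $(\fg,\ft)$. We use the following from \cite[\S\S3--6]{Sp}.
\begin{enumerate}
\item[(S1)] The maximal $\zeta$-eigenspaces of elements of the coset $W_G\theta|_\ft$ are $W_G$-conjugate. Their dimension $\hat n$ is the number of basic invariants of $W_G$ whose restrictions to them are fixed by the scalar $\zeta$ twisted by the coset. In inner types it is the number of degrees divisible by $m$. These restrictions are algebraically independent.
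\item[(S2)] Call $m$ \emph{regular} if these eigenspaces contain regular vectors. The corresponding elements of the coset are then conjugate, and their eigenvalues are determined by the degrees. The centraliser of such an element is a reflection group on its eigenspace, with the restrictions in (S1) as basic invariants.
\end{enumerate}
By Springer's tables, the non-regular cases with $\hat n>0$ are
\begin{equation}\label{nonreg}
E_6:\ m=5;\quad {}^2E_6:\ m=10;\quad E_7:\ m=4,5,8,10,12;\quad E_8:\ m=7,9,14,18 .
\end{equation}

Choose $w$ in the coset whose $\zeta$-eigenspace $\hat\fc$ is maximal and contains $\fc$. The element $w^{-1}\theta|_\ft$ fixes $\fc$ pointwise, so it lies in the Weyl group of $\fm$. Thus $w$ and $\theta$ agree on $Z(\fm)$ and define the same outer automorphism of $\fm'$. Since $w$ is rational, $\hat n\deg\Phi_m\le\dim\ft$, where $\Phi_m$ is the cyclotomic polynomial.

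The \emph{principal} grading of order $m$ is defined by $\sigma\circ\Ad\check\rho(\zeta)$, with $\sigma$ the pinned automorphism of the given outer type. It has $\fc=\hat\fc$, and $\fg_1$ contains regular elements of $\fg$ \cite[\S3]{Pa}. A grading is \emph{stable} if some semisimple element of $\fg_1$ has finite stabiliser. The stable gradings are the principal ones for which $m$ is regular and $w$ has no eigenvalue $1$ \cite{RLYG}.

A regular element $\omega\in W(E_7)$ of order $3$ lies in $W(E_6)$. Its fixed line is spanned by a minuscule weight $\varpi$, with $(\varpi,\varpi)=3/2$. Projecting a root $\alpha$ to this line and to its orthogonal complement gives
\begin{equation}\label{E7}
(\alpha,\omega\alpha)=(\alpha,\varpi)^2-1\in\{-1,0\}.
\end{equation}

\subsection{Dimension estimates in exceptional types}

\begin{lemm}\label{est}
Suppose that $G$ is exceptional and $0<r<\hat n$. Then one of the following holds.
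\begin{enumerate}
\item[(a)] The grading is principal, of type $E_6$ with $m=2$ or of type $E_7$ with $m=3$, and $r=2$.
\item[(b)] $r=n$, and either $m=6$, or $G=E_8$ and $\deg\Phi_m=4$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $m>1$ and $\hat n\ge2$. So either $m\in\{2,3,4,6\}$, or $G=E_8$ and $\deg\Phi_m=4$. In the latter case $\hat n=2$, $r=1$, and $w$ is regular with characteristic polynomial $\Phi_m^2$. If $n=2$, then \eqref{rM} gives $r=2$. Hence $n=1$.

\smallskip\noindent\emph{Orders $2$ and $3$.} Here $r=\dim\fg-2\dim\fg_0$ and $2r=\dim\fg-3\dim\fg_0$ respectively. Kac's classification \cite[Chapter 8]{Ka} gives these values of $\dim\fg_0$, in increasing order:
\[
\begin{array}{c|ccccccc}
&G_2&{}^3D_4&F_4&E_6&{}^2E_6&E_7&E_8\\\hline
m=2&6&&24,36&38,46&36,52&63,69,79&120,136\\
m=3&4,8&8,14&16,22&24,28,\dots&&43,49,\dots&80,86,\dots
\end{array}
\]
Only the first value in each entry gives $r>0$, and it belongs to a single class. It gives $r=\hat n$, except for $(E_6,2)$ and $(E_7,3)$, where $r=2$. The principal gradings of these two types have $r=4-2$ and $r=3-1$ by \eqref{rM}, so we are in case (a).

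\smallskip\noindent\emph{Order $4$.} Now $2\dim\fg_1=\dim\fg-\dim\fg^{\theta^2}$, and $\theta^2$ is an inner involution. Also $\dim\fg_0$ has the parity of the rank of $\fg_0$.
\begin{itemize}
\item In $F_4$, $E_6$ and ${}^2E_6$, both $\dim\fg_1$ and $\dim\fg_0$ are even. But $\hat n=2$ forces $r=1$.
\item In $E_7$, again $r=1$, so $(\dim\fg_1,\dim\fg_0)=(32,31)$. But the Kac diagrams of order $4$ give $\dim\fg_0\ge33$.
\item In $E_8$, $r$ is even and $\hat n=4$. So $r=2$ and $\dim\fg_0\in\{54,62\}$. But the Kac diagrams give $\dim\fg_0=60$ or $\dim\fg_0\ge64$.
\end{itemize}

\smallskip\noindent\emph{Order $6$.} Suppose that $r<n$, so $n\ge2$. The number $6$ is regular and $w$ has no eigenvalue $1$. Thus $r=n+r(\fm')$, whence $\fm'\ne0$ and $\fc\ne\hat\fc$. So $\hat n\ge3$, and $w$ has characteristic polynomial $\Phi_6^3$, $\Phi_6^3\Phi_2$ or $\Phi_6^4$, in type ${}^2E_6$, $E_7$ or $E_8$.

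On $\ft\cap\fm'$ its characteristic polynomial is $\Phi_6$, or $\Phi_6\Phi_2$ (in $E_7$), or $\Phi_6^2$ (in $E_8$, with $n=2$). Consider the automorphism $\omega=-w$, of order $3$, of the root system of $\fm'$.
\begin{itemize}
\item In rank $2$ the system is $A_2$.
\item In rank $3$, equation \eqref{E7} excludes $A_2A_1$ and $A_3$. This leaves $A_1^3$, permuted cyclically.
\item In rank $4$, we have $(\alpha,\omega\alpha)=-1$ for all roots, so $\omega$ preserves each component and has no fixed vector. This leaves $A_2^2$ and $D_4$, with $\omega$ in a triality class on $D_4$.
\end{itemize}
So the $\theta$-simple ideals of $\fm'$ have type ${}^2A_2$, $A_1^3$ or ${}^3D_4$. In the first two types $r$ equals $1$ or $-3$. For ${}^3D_4$, the four Kac diagrams give $r=2,-2,-8,-14$. Rank zero excludes the positive values. Hence $r(\fm')\le-3$ and $n\le3$, or $r(\fm')\le-2$ and $n=2$. In both cases $r\le0$, a contradiction.
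\end{proof}

\section{Main results}\label{results}

We list gradings up to conjugacy in $\operatorname{Aut}(G)$. For $G=\operatorname{Spin}(V)$, let $\varepsilon$ generate the kernel of $G\to\operatorname{SO}(V)$.

\subsection{Classical types}
The \emph{standard partition} with parameter $a\ge0$ is $(2a-1,2a-3,\dots,1)$ at a vertex mirror and $(2a,2a-2,\dots,2)$ at an edge mirror. In the orthogonal types there is also the \emph{spin partition}, consisting of the positive terms of $(2a-1,2a-5,\dots)$. To \emph{place} a partition at a mirror is to form the graded space, with its nilpotent element $e$, having Jordan blocks of these sizes centred there.

\begin{theo}\label{class}
The classical gradings that afford cuspidal character sheaves, and the supports of these sheaves, are as follows.
\begin{enumerate}
\item \textbf{Type $\mathbf A$}, with $\dim V=N$ and $m\ge2$.
\begin{enumerate}
\item $m\nmid N$, and $V$ is a single Jordan block of some $e\in\fg_1$. Then $r=0$ and the support is $\overline{G_0e}$.
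\item All $V_i$ have dimension $N/m$. Then $r=1$ and the support is $\overline{G_0(\fd^\circ+e)}$, where $L=S(\operatorname{GL}_{N/m}^m)$, the factors are permuted cyclically, and $e$ is regular nilpotent in $\fh$.
\end{enumerate}
\item \textbf{Type I.} $V=V'\oplus V''$, where $V'$ has dimension $r\ge0$ at every vertex, and $(V'',e)$ is obtained by placing partitions with parameters $a,b$ at the two mirrors. Either
\begin{enumerate}
\item both are standard and $a+b\le\ell$; or
\item the type is $\mathbf{BDI}$, both are spin partitions, and either $a+b\le\ell$, or $a+b\equiv\ell\pmod2$ and $|a-b|\le\ell$.
\end{enumerate}
The support is $\overline{G_0(\fd^\circ+e)}$, where $\fd$ is a Cartan subspace for $V'$. We have $r=n$ exactly when $a+b\le\ell$, and then the support is $\fg_1$. In type $\mathbf{BDI}$ with $\max(a,b)\ge2$, the element $\varepsilon$ acts by $1$ in {\rm(a)} and by $-1$ in {\rm(b)}.
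\item \textbf{Type II.} There are none.
\item \textbf{Type III.} $(V,e)$ is obtained by placing at the positive mirror a standard partition or, in the orthogonal case, a spin partition. Then $r=0$ and the support is $\overline{G_0e}$. In the orthogonal case $\varepsilon$ acts by $1$ and $-1$ respectively.
\end{enumerate}
In type ${}^2\mathbf A$ with $m=2$, only the split involution occurs, and the support is $\fg_1$.
\end{theo}

When $a,b\le1$, the families (2a) and (2b) coincide, so we make no assertion about $\varepsilon$.

\subsection{Exceptional types}
In Table 1, a power of $A_1$ denotes factors permuted cyclically by $\theta$. The row $\Psi$ is used in the proof. The last row gives the names under which these gradings appear in \cite{LVX}.
\[
\begin{array}{c|ccccccccc}
\text{type}&{}^2E_6&E_7&E_7&E_7&E_7&E_8&E_8&E_8&E_8\\\hline
m&10&4&8&10&12&9&14&18&12\\
\fh&A_1&A_1{\times}A_1{\times}A_1&A_1^2{\times}A_1&{}^2A_2&A_1^3&A_2&A_1&{}^2A_2&{}^3D_4\\
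\Psi&A_4&D_4&D_4&A_4&D_4&E_6&A_6&E_6&D_4\\
\text{name}&10_b&4_a&8_a&10_b&12_a&9_a&14_a&18_c&12_e
\end{array}
\]
\begin{center}\textsc{Table 1}\end{center}

\begin{theo}\label{exc}
The exceptional gradings that afford cuspidal character sheaves are the following.
\begin{enumerate}
\item The stable gradings.
\item One grading for each column of Table 1. It is principal unless $\fh$ is ${}^2A_2$ or ${}^3D_4$. In those cases it is obtained from the principal grading by composing with an element of $\Ad H$.
\item The principal gradings of $E_6$ with $m=2$ and of $E_7$ with $m=3$.
\item The gradings $\theta=\tau\circ\Ad\varphi(\zeta_{2m})$, where $(\tau,e)$ is a pair in Table 2 and $m$ is not in the last column of its row. Here $m$ is a multiple of the order $\kappa$ of $\tau$, except that $m\equiv2\pmod4$ in the row $A_3A_3A_1$.
\end{enumerate}
In {\rm(1)} and {\rm(2)}, $r=n>0$ and the support is $\fg_1$. In {\rm(3)}, $r=2$ and the support is $\overline{G_0(\fd^\circ+e)}$, where $\fh$ has type $A_2^2$, respectively $A_1^3$, the factors are permuted cyclically, and $e$ is regular nilpotent in $\fh$. In {\rm(4)}, $r=0$ and the supports are the closures $\overline{G_0e}$.
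\end{theo}

The Kac coordinates in (4), before normalisation, are half the weighted Dynkin diagram of $e$ on the nodes of $G^\tau$; the remaining coordinate is determined by $m$. The row $D_5A_3$ of Table 2 is absent from the $E_8$ table in the December 2025 version of \cite{LVX}. It contributes $m=16$ and $m=28,32,36,\dots$.

\section{Balanced subspaces: proof of Theorem \ref{bal}}\label{proofmain}

Let $\fd$ be balanced. After conjugation, $\fd\subset\fc$. If $r=0$, then $L=G$. If $r=n$, then $\fd=\fc$ and Vinberg's theorem applies. So assume that $0<r<n$. By \S\ref{rec}, the grading has type $\mathbf A$ or I, or is one of the two in Lemma \ref{est}(a). We verify the hypothesis of Lemma \ref{sep} in each case.

\subsection{Type $\mathbf A$}\label{balA}
By \eqref{rA}, $r=1$ and all $V_i$ have dimension $n$. For $t\in\fd$, the traceless part of $t^m$ lies in $Z(\fl)_0=0$. Hence $t_1^m=\dots=t_n^m$, and $P_1=\tr x^m$ determines the $W$-orbit of $t$.

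\subsection{Type I}\label{balI}
Let $t\in\fd$ be general. Suppose that $t_k\ne0$ and that exactly $q\ge2$ coordinates have the same $m_0$-th power as $t_k$. The corresponding eigenspaces of $t$ give a $\theta$-simple ideal $\fa\subset\fh$, a sum of $m/2$ copies of $\fsl_q$. On each copy, $\theta^{m/2}$ is an involution $X\mapsto-X^*$, for a symmetric or alternating form. So $r(\fa)$ is $q-1$ or $-q-1$, contrary to the balance condition.

The non-zero numbers $t_k^{m_0}$ are therefore distinct. Each component $t|_{B_k}$ is then a polynomial in $t$. It commutes with $\fl$, so it lies in $\fd$. It follows that \emph{$\fd$ is a coordinate subspace of $\fc$, of dimension $r$}. This conclusion did not use $r<n$.

Take $P_j=\tr x^{jm_0}$ for $1\le j\le r$. On elements of $\fc$ with at most $r$ non-zero coordinates, these power sums determine the multiset $\{t_k^{m_0}\}$. Since $r<n$, some coordinate vanishes, so this multiset determines the $W$-orbit.

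\subsection{The two exceptional gradings}\label{balE}
Here $\fc=\hat\fc$ contains regular vectors and $\theta|_\ft=w$. In $E_6$ we may take $w$ to be the longest element, and in $E_7$ the element $\omega$ of \eqref{E7}. Let $K$ be the derived group of $Z_G(\ft_0)$. It has type $D_4$, respectively $E_6$. The element $w$ lies in its Weyl group $W_K$, is regular there, and has no fixed vector in $\ft\cap\operatorname{Lie}K$.

Let $W'$ be the centraliser of $w$ in $W_K$. By (S2), it is a reflection group on $\fc$, with degrees
\[
(2,4,4,6)\ \text{ in } E_6,\qquad (6,9,12)\ \text{ in } E_7 .
\]
The map $y\mapsto y^{-1}\theta(y)$ is surjective on the maximal torus of $K$. So each element of $W'$ has a $\theta$-fixed representative, and $W'\subset W$.

Write $Q_d$ for the basic invariant of $\fg$ of degree $d$. Define
\[
(Q;P_1,P_2)=(Q_5;Q_2,Q_6)\ \text{ in } E_6,\qquad (Q;P_1,P_2)=(Q_{10};Q_6,Q_{12})\ \text{ in } E_7 .
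\]
The gradient $\nabla Q:\ft\to\ft$ is $W_G$-equivariant and has degree divisible by $m$. It therefore maps $\fc$ into $\ft_0$, and its components are $W'$-invariant. It is non-zero on $\fc$, because the gradients of the basic invariants are independent at regular vectors.

We claim that \emph{$P_1$, $P_2$ and the components of $\nabla Q$ generate $\C[\fc]^{W'}$}. The restrictions of $P_1$ and $P_2$ are algebraically independent by (S1). In $E_7$ they thus supply the generators of degrees $6$ and $12$, and $\nabla Q$ supplies the generator of degree $9$.

In $E_6$, the centraliser $W(F_4)$ of $w$ acts irreducibly on the plane $\ft_0$, through $W(F_4)/W'=S_3$. The components of $\nabla Q$ thus span a two-dimensional irreducible representation $U$, complementary to $\C P_1^2$ in degree $4$. The decomposable invariants of degree $6$ form $\C P_1^3\oplus P_1U$. The polynomial $P_2$ is $S_3$-invariant and not a multiple of $P_1^3$, so it is indecomposable. This proves the claim.

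Finally, let $s\in\fd$. The vector $\nabla Q(s)$ is fixed by the Weyl group of $L$, so it lies in $Z(\fl)_0=0$. By the claim, $P_1$ and $P_2$ separate the $W'$-orbits in the zero locus of $\nabla Q|_\fc$. Lemma \ref{sep} applies, and Theorems \ref{bal} and \ref{main} are proved. \qed

\section{Bi-orbital cuspidal character sheaves}\label{bi}

We now apply (C3). The results also hold when the order of $\theta$ only divides $m$.

\subsection{Classical types}\label{biclass}
The group $G^\tau$ preserves the decomposition of $V$ according to the centres of the Jordan blocks of $e$. In type $\mathbf A$ it is semisimple only if there is a single centre. By \cite{L84}, the cuspidal pairs are then those with one Jordan block. By \eqref{rA}, such a pair has $r=0$ exactly when $m\nmid N$.

In the other types, each pair of opposite centres away from the mirrors gives a general linear factor of $G^\tau$. Each mirror gives an orthogonal or symplectic factor. So in a cuspidal pair all blocks are centred at mirrors.

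Cuspidal orbits are distinguished, so each block is non-degenerate. Thus $(v,v)\ne0$ for its middle vector, or $(v,ev)\ne0$ across its middle edge, and its mirror is positive. Blocks at a vertex have odd size and give an orthogonal factor. Blocks at an edge have even size and give a symplectic factor.

By \cite{L84,LS}, the cuspidal pairs are now obtained by placing at each positive mirror a standard partition or, for spin groups, a spin partition. The element $\varepsilon$ acts by $1$ in the first case and by $-1$ in the second. It is common to both factors, so the two kinds cannot be mixed.

\begin{lemm}\label{paths}
In type III all these pairs have $r=0$. In type I, $r=0$ if and only if $(a,b)$ is as in Theorem \ref{class}{\rm(2)}. In that case the dimensions of the $V_i$ determine both partitions.
\end{lemm}

\begin{proof}
On the folded interval, half of a block is a path that starts at a mirror, bounces at the mirrors, and ends at the midpoint of an edge. Let $n_k^+$ and $n_k^-$ count the paths that end on the $k$-th edge moving right and left. Then $\delta_k=n_k^+-n_k^-$.

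In type III, the paths ending on a given edge come from blocks whose sizes have the form $2jm_0+p$ (moving right) or $2(j+1)m_0-p$ (moving left), for a fixed $0<p<m_0$. For each $j$ these two numbers are congruent modulo $2$. In the orthogonal case, where $m_0$ and $p$ are odd, they are congruent modulo $4$. So the directions alternate as the size increases, starting with right. Hence $\delta_k\in\{0,1\}$ and $r=0$.

Now consider type I. Suppose a path meets the mirrors $\nu$ times before it ends, counting its start. It contributes $2\nu-1$ to $d_0+d_\ell$, and one more if it ends at a mirror. Paths with the same end and direction have different values of $\nu$. So \eqref{rB} gives
\[
2r\ \ge\ \sum_k\bigl((n_k^+)^2+(n_k^-)^2-(n_k^+-n_k^-)^2\bigr)\ \ge\ 0 .
\]
Thus $r=0$ exactly when the following two conditions hold.
\begin{enumerate}
\item[(i)] No path ends at a mirror, and no two paths end on the same edge in opposite directions.
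\item[(ii)] If a block of size $\lambda>m_0$ occurs at one mirror, then a block of size $\lambda-m_0$ occurs at the other.
\end{enumerate}
Under these conditions the $\delta_k$ determine all the paths.

Both conditions hold when $a+b\le\ell$, so assume that $a+b>\ell$. If $a,b\le\ell$, the longest path from the first mirror ends on edge $a$. So does a path from the second mirror, unless the partitions are spin and $a+b\equiv\ell\pmod2$. If a standard partition has parameter greater than $\ell$, its $(\ell+1)$-st path ends at a mirror or on the same edge as its $\ell$-th path. So the standard case is excluded.

For spin partitions, (ii) says that $a>\ell$ implies $a-\ell\le b$ and $a-\ell\equiv b\pmod2$, and symmetrically in $a,b$. Together with the previous paragraph, this forces $a+b\equiv\ell\pmod 2$ and $|a-b|\le\ell$. Conversely, these conditions give (ii). It then suffices to check (i) for paths with $\nu=1$, and those from the two mirrors end on edges of opposite parity.
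\end{proof}

\subsection{Exceptional types}\label{biexc}
An automorphism $\tau$ with semisimple fixed group corresponds to a node of the affine diagram. The cuspidal pairs are known from \cite{L84,L95}, and $G^\tau$ is listed in Table 2. The orbit of $e$ is regular in factors of type $A$. In the other factors it is
\[
\begin{gathered}
(4,2)\subset C_3,\quad(5,3,1)\subset B_4,\quad(7,3)\subset D_5,\quad(7,5,3,1)\subset D_8,\\
G_2(a_1),\quad F_4(a_3),\quad E_6(a_3),\quad E_7(a_5),\quad E_8(a_7).
\end{gathered}
\]

Let $\kappa$ be the order of $\tau$, and $\fg^{(k)}$ its $\zeta_\kappa^k$-eigenspace. The $\fsl_2$-modules $\fg^{(k)}$ and $\fg^{(-k)}$ are isomorphic. Let $\mu_k(j)$ be the multiplicity in $\fg^{(k)}$ of the irreducible module of spin $j$, that is, of dimension $2j+1$.

Put $u=m/\kappa$. By \eqref{tau}, a summand of spin $j$ in $\fg^{(k)}$ occupies the degrees $ku-j,\dots,ku+j$. These must be integers, which is the congruence on $m$ in Theorem \ref{exc}(4). The contribution of the summand to $r$ telescopes. It is $1$ if $ku-j\equiv1\pmod m$, minus $1$ if $ku+j\equiv0\pmod m$. Summing over all summands gives
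\begin{equation}\label{gamma}
r=\sum_{k\ge0}\bigl(\mu_k(ku-1)-\mu_k(ku)\bigr).
\end{equation}
Up to sign, this is the order at a root of unity of the rational function that occurs in formal degrees \cite{Re}. We do not use that interpretation.

Table 2 lists the spins in $\fg^{(0)}\mid\fg^{(1)}\mid\dots\mid\fg^{(\lfloor\kappa/2\rfloor)}$, with multiplicities as exponents. They come from the Clebsch--Gordan rule, and from the Jordan blocks in \cite{La} for the exceptional factors. No spin exceeds $5$, so $r=0$ for $u>6$. Evaluating \eqref{gamma} for $u\le6$ gives the last column.

For example, in the row $D_5A_3$ we have $\fg^{(1)}=16\otimes4$ and $\fg^{(2)}=10\otimes6$. The values $u=1,\dots,6$ give $r=4,2,2,0,1,1$.

{\footnotesize
\begin{longtable}{c|c|c|l|l}
type&$G^\tau$&$\kappa$&spins&$m$ with $r\ne0$\\\hline
$G_2$&$G_2$&1&$1^3\,2$&2, 3\\
&$A_1A_1$&2&$1^2\mid1\,2$&2, 6\\
&$A_2$&3&$1\,2\mid1$&3, 6\\\hline
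${}^3D_4$&$G_2$&3&$1^3\,2\mid0\,1^2$&3, 6\\
&$A_1A_1$&6&$1^2\mid0\,1\mid1\mid1\,2$&6, 12\\\hline
$F_4$&$F_4$&1&$1^6\,2^4\,3^2$&2, 3, 4\\
&$C_3A_1$&2&$1^4\,2\,3\mid1^2\,2^3\,3$&2, 6, 8\\
&$B_4$&2&$1^4\,2^2\,3^2\mid1^2\,2^2$&2, 4, 6\\
&$A_2A_2$&3&$1^2\,2^2\mid1^2\,2\,3$&3, 6, 12\\
&$A_3A_1$&4&$1^2\,2\,3\mid1\,2\mid1^2\,2\,3$&4, 8, 12\\\hline
${}^2E_6$&$F_4$&2&$1^6\,2^4\,3^2\mid0^2\,1^3\,2^3$&2, 4, 6\\
&$A_2A_2$&6&$1^2\,2^2\mid0\,1\,2\mid1^2\,2\,3\mid1\,2$&6, 12, 18\\\hline
$E_6$&$E_6$&1&$1^3\,2^3\,3^2\,4^2\,5^2$&2, 3, 6\\
&$A_5A_1$&2&$1^2\,2\,3\,4\,5\mid1\,2^2\,3\,4\,5$&2, 6, 12\\
&$A_2A_2A_2$&3&$1^3\,2^3\mid0\,1^3\,2^2\,3$&3, 6, 9, 12\\\hline
$E_7$&$E_7$&1&$1^6\,2^4\,3^5\,4^3\,5^3$&2, 3, 4, 6\\
&$A_5A_2$&3&$1^2\,2^2\,3\,4\,5\mid1^2\,2\,3^2\,4\,5$&3, 6, 12, 18\\
&$A_3A_3A_1$&4&$1^3\,2^2\,3^2\mid(\frac12)^2(\frac32)^2(\frac52)^2\frac72\mid0^2\,1\,2^3\,3\,4$&2, 6, 10, 14, 18\\\hline
$E_8$&$E_8$&1&$1^{10}\,2^{10}\,3^{10}\,4^6\,5^4$&2, 3, 4, 5, 6\\
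&$E_7A_1$&2&$1^7\,2^4\,3^5\,4^3\,5^3\mid1^3\,2^6\,3^5\,4^3\,5$&2, 6, 8, 10, 12\\
&$D_8$&2&$1^6\,2^4\,3^6\,4^2\,5^2\mid1^4\,2^6\,3^4\,4^4\,5^2$&2, 4, 6, 10, 12\\
&$E_6A_2$&3&$1^4\,2^4\,3^2\,4^2\,5^2\mid1^3\,2^3\,3^4\,4^2\,5$&3, 6, 12, 15, 18\\
&$D_5A_3$&4&$1^3\,2^2\,3^3\,4\,5\mid1^2\,2^3\,3^2\,4^2\,5\mid1^3\,2^2\,3^3\,4\,5$&4, 8, 12, 20, 24\\
&$A_4A_4$&5&$1^2\,2^2\,3^2\,4^2\mid1^2\,2^2\,3^2\,4\,5\mid1^2\,2^2\,3^2\,4\,5$&5, 10, 15, 20, 30\\
&$A_5A_2A_1$&6&$1^3\,2^2\,3\,4\,5\mid1\,2^2\,3^2\,4\mid1^2\,2\,3^2\,4\,5\mid1\,2^2\,3\,4\,5$&6, 12, 18, 24, 30\\\hline
\multicolumn{5}{c}{\textsc{Table 2}}
\end{longtable}}

\section{Classical types: proof of Theorem \ref{class}}

When $r\le0$, the list of gradings and supports follows from (C1) and \S\ref{biclass}. In type $\mathbf A$ with $r=1$, the balanced subspace is the line found in \S\ref{balA}. Its centraliser is as in (1b), and the grading of $\fh$ reduces to the ungraded $\fsl_{N/m}$. That algebra has cuspidal sheaves, all on the regular orbit.

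Consider type I. By \S\ref{balI}, a balanced subspace is a coordinate subspace of dimension $r$. Let $V'$ be the sum of the corresponding $B_k$, and $V''$ its orthogonal complement. Then $\fh$ is the derived algebra of the classical algebra of $V''$. The expression \eqref{rB} vanishes for $V''$, since lowering every $d_k$ by one lowers $r$ by one.

By \S\ref{biclass}, the last condition of \eqref{levi} holds exactly when $V''$ is as stated. When $\fh=0$, the conditions $Z(\fl)_0=0$ and $r(V'')=0$ leave exactly the stated cases with $a,b\le1$. Conversely, given such a decomposition $V'\oplus V''$, the centraliser of a general element of the Cartan subspace for $V'$ satisfies \eqref{levi}. Negating individual Jordan blocks adjusts the determinants at the vertex mirrors, so $e$ determines a single orbit.

By Lemma \ref{paths}, the grading determines the partitions. If $\max(a,b)\ge2$, it therefore lies in only one of the two families. In type $\mathbf{BDI}$ we then have $\varepsilon\in H$, and (C1) and (C3) give its action.

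The blocks of $V''$ cover the first $a$ and the last $b$ vertices of the folded interval. So $V''$ vanishes at some vertex, that is $n=r$, exactly when $a+b\le\ell$. In that case $\fh_0$ and $\fh_1$ are the weight $0$ and weight $2$ spaces of $\varphi$ in $\fh^\tau$. Hence $[\fh_0,e]=\fh_1$, and the support is $\fg_1$. \qed

\section{Exceptional types: proof of Theorem \ref{exc}}\label{proofexc}

The case $r=0$ is \S\ref{biexc}. Suppose that $r>0$. By Lemma \ref{est}, either $r=n$ or the grading is as in Lemma \ref{est}(a). When $r=n$, a Levi subgroup satisfying \eqref{levi} must be $Z_G(\fc)$, so $\fh=\fm'$ has rank zero.

\subsection{The case $r=n=\hat n$}
If $m$ is regular, then $L$ is a torus, and \eqref{levi} says exactly that the grading is stable.

Otherwise $m$ is listed in \eqref{nonreg}. We can choose $w$ to preserve a parabolic subsystem $\Psi$ and to have a power of $\Phi_m$ as its characteristic polynomial on the span of $\Psi$.
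\begin{itemize}
\item For $m=5,7,9$, take an element of the Weyl group of $\Psi=A_4,A_6,E_6$.
\item For $m=10,14,18$, take its negative.
\item For $m=4,8,12$ in $E_7$, take $\Psi=D_4$. Its normaliser acts on its span as $W(F_4)=W(D_4)\rtimes S_3$, and $S_3$ permutes the factors of $\Psi^\perp=A_1^3$. The image of $w$ in $S_3$ has order $1,2,3$ respectively.
\end{itemize}
By rationality, the roots vanishing on $\hat\fc$ are those orthogonal to $\Psi$. For $m=5,7$, the systems $\Psi$ and $\Psi^\perp$ together span a hyperplane, and $w$ fixes the remaining line. Then $Z(\fl)_0\ne0$. In the other cases $Z(\fl)_0=0$, and we obtain the first eight columns of Table 1.

\subsection{The case $r=n<\hat n$}
We are in case (b) of Lemma \ref{est}. The number $m$ is regular and $\fh\ne0$.

Suppose that $m=6$. Let $\fa$ be a $\theta$-simple ideal of $\fh$, with $j$ simple factors. No root vanishes on $\hat\fc$, so $w$ has the eigenvalue $\zeta$ on $\ft\cap\fa$. A semisimple algebra graded modulo $1$ or $2$ cannot have both rank zero and $r=0$. Hence $j\le2$.

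The factors are not of inner type $\mathbf A$. Indeed, rank zero and \S\ref{biclass} would give $N<6/j$, and no permutation of $N$ letters then has the eigenvalue $\zeta^j$. A Levi subalgebra has at most one simple factor outside type $A$, and a grading modulo $3$ in type $A$ is inner. So $j=1$.

If $G$ is not simply laced, then $\fa$ has rank at most $2$, and the eigenvalue $\zeta_6$ forces type $A_2$. The remaining possibilities are all excluded:
\begin{itemize}
\item In type ${}^2\mathbf A$ we have $\ell=1$, and $a+b\le1$ gives $\dim V\le2$.
\item In type $D_k$ with $k\ge4$ we have $\ell=3$, and $a+b\le3$ gives $\dim V\le6$ or $\dim V=9$.
\item In types ${}^3D_4$, $E_6$ and ${}^2E_6$, every row of Table 2 excludes $m=6$.
\end{itemize}

Now suppose that $G=E_8$ and $\deg\Phi_m=4$. Then $w$ has characteristic polynomial $\Phi_m$ on $\ft\cap\fh$. So $(\fh,m)$ is one of
\[
(A_4,5),\quad({}^2A_4,10),\quad(A_1^4,8),\quad({}^2D_4,8),\quad(({}^2A_2)^2,12),\quad({}^3D_4,12).
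\]
By \S\ref{biclass}, the first five have no bi-orbital cuspidal sheaf. For $A_4$ we have $m\mid N$. For ${}^2A_4$, the number $5$ is not of the form $a^2+b(b+1)$. The cases $A_1^4$ and $({}^2A_2)^2$ reduce to $A_1$ modulo $2$ and ${}^2A_2$ modulo $6$, where $r\ne0$. For ${}^2D_4$, the number $8$ is not a sum of two triangular numbers, and $8=2^2+2^2$ gives an inner grading.

This leaves the last column of Table 1. There is one class of Levi subgroups of type $D_4$ in $E_8$. Its relative Weyl group $W(F_4)$ has one class with characteristic polynomial $\Phi_{12}$. So $L$ and $\theta|_{Z(\fl)}$ are determined up to conjugacy. By (S1), the corresponding eigenline can be conjugated into $\hat\fc$.

\subsection{Existence and uniqueness for Table 1}
In each column, \S\ref{bi} gives exactly one $H$-conjugacy class of gradings of $\fh$, in the required outer class, that affords a bi-orbital cuspidal sheaf. It has one Jordan block in each inner factor of type $A$. It has $a=b=1$ for ${}^2A_2$, and $H^\tau=G_2$ for ${}^3D_4$. In all cases $\fh_0$ and $\fh_1$ are the weight $0$ and weight $2$ spaces of $\varphi$ in $\fh^\tau$. So the support is $\fg_1$.

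Two extensions to $\fg$ that agree on $\fl$ differ by an element of the centre of the image of $L$ in the adjoint group. This centre is a torus, and $1-\theta$ is surjective on it because $Z(\fl)_0=0$. The two extensions are therefore conjugate.

For existence, start with the principal grading $\theta$. It has a $\theta$-stable Levi subgroup $L$ with the required action on $Z(\fl)$ and the required outer class on $\fh$. Suppose first that $\fh$ is neither ${}^2A_2$ nor ${}^3D_4$. Then $\fl=\fm$. A general element of $\fg_1$ is regular, so $\fh_1$ contains a regular nilpotent element of $\fh$. This is the required grading.

For ${}^2A_2$ and ${}^3D_4$, choose $h\in H$ such that $\theta'=\Ad h\circ\theta$ induces the required grading of $\fh$. Then
\[
\theta'^m=\Ad z,\qquad z=h\,\theta(h)\cdots\theta^{m-1}(h).
\]
The element $z$ acts trivially on $\fh$, so it is central in $H$, and $\theta(z)=h^{-1}zh=z$. In both types $Z(H)^\theta=1$. Hence $\theta'$ has order $m$, and $L$ satisfies \eqref{levi} for it.

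\subsection{The two gradings with $0<r<n$}
By Theorem \ref{main}, it suffices to exhibit one Levi subgroup satisfying \eqref{levi}. We use the notation of \S\ref{balE}.

In $E_6$, take the simple roots $\alpha_1,\alpha_3,\alpha_5,\alpha_6$ in Bourbaki's numbering. They form a system $A_2^2$, whose factors are exchanged by $w$. In $E_7$, take a root $\alpha$ with $(\alpha,\varpi)\ne0$. By \eqref{E7}, the roots $\alpha,w\alpha,w^2\alpha$ are orthogonal, so the roots in their span form a system $A_1^3$.

In both cases the span contains $\ft_0$. So $w$ has characteristic polynomial $\Phi_m^2$ on $Z(\fl)$, which gives the first line of \eqref{levi}. The grading of $\fh$ reduces to the ungraded $\fsl_3$ or $\fsl_2$, whose cuspidal sheaves lie on the regular orbit. This completes the proof. \qed

\begin{rema}
In \cite{LVX} these two supports are described as duals of nilpotent orbits. To compare, let $e'\in\fh_{-1}$ be regular nilpotent in $\fh$. Its reductive centraliser has Cartan subalgebra $Z(\fl)$, on which $\theta$ has characteristic polynomial $\Phi_m^2$. By \cite[\S13.1]{C}, it has type $G_2$ or $F_4$, and it is stably graded with Cartan subspace $\fd$. A general element of $Z_{\fg_1}(e')$ is thus conjugate into $\fd^\circ+Z_{\fh_1}(e')$. So our support is the closure of $G_0\cdot Z_{\fg_1}(e')$.

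Conversely, suppose that a nilpotent element of $\fg_{-1}$ has such a graded reductive centraliser. The Cartan subspace of the latter defines a Levi subgroup of type $A_2^2$ or $A_1^3$, with $Z(\fl)_0=0$, in which the element is regular. Each $\theta$-simple ideal then has $r\ge0$, and these values sum to zero by \eqref{r}. So this Levi subgroup is balanced, and Theorem \ref{bal} shows that the orbit is $G_0e'$.
\end{rema}

\begin{thebibliography}{RLYG}
\bibitem[BMM]{BMM} M.~Brou\'e, G.~Malle and J.~Michel, \emph{Generic blocks of finite reductive groups}, Ast\'erisque \textbf{212} (1993), 7--92.
\bibitem[C]{C} R.~W.~Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem[Ka]{Ka} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[La]{La} R.~Lawther, \emph{Jordan block sizes of unipotent elements in exceptional algebraic groups}, Comm. Algebra \textbf{23} (1995), 4125--4156.
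\bibitem[Liu]{Liu} W.~Liu, \emph{Bi-orbital sheaves and affine Hecke algebras at roots of unity}, arXiv:1911.11587.
\bibitem[LTVX]{LTVX} W.~Liu, C.-C.~Tsai, K.~Vilonen and T.~Xue, \emph{Cuspidal character sheaves on graded Lie algebras}, arXiv:2409.04030.
\bibitem[LVX]{LVX} W.~Liu, K.~Vilonen and T.~Xue, \emph{Cuspidal character sheaves on graded Lie algebras II}, arXiv:2512.20472.
\bibitem[L1]{L84} G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. \textbf{75} (1984), 205--272.
\bibitem[L2]{L95} G.~Lusztig, \emph{Classification of unipotent representations of simple $p$-adic groups}, Internat. Math. Res. Notices (1995), 517--589; \emph{II}, Represent. Theory \textbf{6} (2002), 243--289.
\bibitem[LS]{LS} G.~Lusztig and N.~Spaltenstein, \emph{On the generalized Springer correspondence for classical groups}, Adv. Stud. Pure Math. \textbf{6} (1985), 289--316.
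\bibitem[Pa]{Pa} D.~Panyushev, \emph{On invariant theory of $\theta$-groups}, J. Algebra \textbf{283} (2005), 655--670.
\bibitem[Re]{Re} M.~Reeder, \emph{Formal degrees and $L$-packets of unipotent discrete series representations of exceptional $p$-adic groups}, J. Reine Angew. Math. \textbf{520} (2000), 37--93.
\bibitem[RLYG]{RLYG} M.~Reeder, P.~Levy, J.-K.~Yu and B.~Gross, \emph{Gradings of positive rank on simple Lie algebras}, Transform. Groups \textbf{17} (2012), 1123--1190.
\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{Derivatives of invariant polynomials on a semisimple Lie algebra}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{15} (1987), 228--241.
\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.
\bibitem[Vi]{Vi} E.~B.~Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR Izv. \textbf{10} (1976), 463--495.
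\bibitem[X]{X} T.~Xue, \emph{Cuspidal character sheaves on graded exceptional Lie algebras: stable gradings}, arXiv:2605.21039.
\end{thebibliography}
\end{document}
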